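\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\theoremstyle{definition}
\newtheorem{assns}{Assumptions}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\pham}{p^{\mathrm H}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{A variational principle for Hamiltonian polygons on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count Hamiltonian polygons, the self-avoiding polygons which visit every vertex, in large simply connected regions of the square lattice. Assuming only that the region has at least one such polygon, we prove that the logarithm of their number is given, to leading order, by the maximum of an entropy integral over Lipschitz surfaces. This answers a question posed by Sheffield in 2000. We also find the number of polygons whose height function lies near any given surface. The entropy function is shown to be continuous, concave and maximal at zero slope, and this is used to identify the zero-temperature asymptote of the free energy of self-attracting polygons.
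\end{abstract}

\section{Introduction}\label{sec:intro}

Hamiltonian walks and polygons are the usual lattice models of a polymer which completely fills its container. They have been counted exactly on the Manhattan lattice~\cite{Kasteleyn} and studied by Bethe ansatz on the honeycomb lattice~\cite{BSY}. On the square lattice, numerical work gives a growth constant of about $1.4728$ per vertex~\cite{JK}, and growth constants are known to exist for squares~\cite{BGJ} and for strips and tubes of fixed width~\cite{BES}. Recently it has been shown that simple moves connect the Hamiltonian polygons of a rectangle~\cite{Kazazi} and the Hamiltonian paths of many three-dimensional boxes~\cite{CN}. None of these results describes how the number of polygons depends on the shape of a general region.

For domino tilings, another fully packed model, that dependence is well understood. Cohn, Kenyon and Propp~\cite{CKP} proved that the logarithm of the number of tilings of a large region is obtained by maximising an entropy integral over surfaces with prescribed boundary values. Their theorem has been extended to broad classes of random surfaces~\cite{SheffieldRS,LT} and to dimers in three dimensions~\cite{CSW}. In~\cite[Section 8]{Sheffield}, Sheffield asked whether the number of Hamiltonian cycles of a large simply connected grid graph is governed by an entropy integral in the same way. To our knowledge the question has remained open. The general theories do not apply, because being a single cycle is not a local condition and is destroyed by taking the maximum or minimum of two height functions.

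Here we answer the question affirmatively. No condition is placed on the microscopic form of the boundary beyond the existence of one Hamiltonian polygon, and the region may have frozen parts. We also obtain the corresponding large deviation estimates for the height function, and we show that self-attracting polygons at zero temperature have the same entropy as the Hamiltonian polygons of a square.

The upper bound comes from cutting a polygon into fully packed blocks, as Beaton, Eng and Soteros~\cite{BES} do in a tube, and sorting the blocks by slope as in~\cite{CKP}. For the lower bound the blocks must be reassembled into one polygon. Umans and Lenhart~\cite{UL} showed that the cycles of a cycle cover can be merged by switching along alternating strips, and Sheffield~\cite{Sheffield} gave a treatment of cycle merging by height functions. These procedures, as they stand, may rewrite almost the whole configuration. Our main new ingredient is a family of patterns, called cells, which a strip cannot touch without allowing two cycles to be merged. The number of cells destroyed is then at most proportional to the number of cycles.

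Section~\ref{sec:model} defines height functions, blocks and the entropy integral. In Section~\ref{sec:vp} the variational principle is stated and proved, first the upper bound and then the lower bound. Section~\ref{sec:sigma} treats the entropy function and self-attracting polygons.

\section{The model}\label{sec:model}

We label the unit square $[i,i+1]\times[j,j+1]$ by $f=(i,j)$ and call it \emph{even} if $i+j$ is even. A \emph{solid grid graph} is a finite induced subgraph $G$ of $\Z^2$ all of whose bounded regions are unit squares. These squares are the \emph{faces} of $G$; every square with four corners in $G$ is a face. A \emph{2-factor} $F$ of $G$ is a set of edges, called \emph{occupied}, which gives every vertex of $G$ degree two. It is a union of disjoint cycles, and $c(F)$ denotes their number. If $c(F)=1$ then $F$ is a \emph{Hamiltonian polygon}. Let $\pham(G)$ be the number of these.

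\begin{rmk*}
Every graph $G$ in this paper is a solid grid graph with $\pham(G)\geq1$. It is therefore 2-connected, and its faces form a closed disc.
\end{rmk*}

Colour the vertex $(p,q)$ black if $p+q$ is even and white otherwise. Given a set of occupied edges, consider a step from a square to an adjacent square. Its \emph{increment} is $+1$ if the edge crossed is occupied and has its black end on the left, or is unoccupied and has its black end on the right. Otherwise the increment is $-1$. The increments around a vertex sum to zero exactly when the vertex has degree two. The definition also gives the following rule.
\begin{itemize}
\item[(H1)] The steps out of a square across an unoccupied horizontal side and across an unoccupied vertical side have opposite increments. Both signs are reversed at an adjacent square, and occupying a side reverses its sign.
\end{itemize}

A \emph{height function} on a set of squares is an integer function $h$, with $h(i,j)\equiv i+j\pmod 2$, whose values on adjacent squares differ by one. The increments of a 2-factor $F$ define a height function $h_F$ on the faces of $G$, up to an even constant. For two 2-factors $F$ and $X$, the differences of their increments sum to zero around every vertex of $\Z^2$. They are therefore the increments of a function $D$ on all squares which vanishes far away. A square which is not a face lies in the unbounded region of $G$, so $D$ vanishes there. We choose the constants so that $h_F-h_X=D$ for all $F$ and $X$. Since increments are $\pm1$, we have a second rule.
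\begin{itemize}
\item[(H2)] If the step from $f$ to $f'$ has increment $+1$ for $F$, then $D(f')\geq D(f)$. In particular, if $D(f)>0$ then $D(f')>0$ and $f'$ is a face.
\end{itemize}
Conversely, a height function on the faces which agrees with $h_F$ on all faces touching the boundary of the disc is the height function of a 2-factor.

A height function on a rectangle of squares determines which edges between those squares are occupied. We say it is \emph{cycle-free} if these edges contain no cycle. The \emph{rim} of a rectangle is its outermost layer of squares. Adapting the terminology of~\cite{BES}, a \emph{full $r$-block} is a cycle-free height function $\xi$ on $\{0,\dots,r-1\}^2$ with $\xi(0,0)=0$. Let $b_r$ be the number of full $r$-blocks. For a slope $s\in[-1,1]^2$, let $b_r(s,\epsilon)$ be the number which satisfy $|\xi(f)-s\cdot f|\leq\epsilon r$ for all $f$. The \emph{entropy function} is
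\begin{equation}\label{eqn:sigma}
\sigma(s)=\lim_{\epsilon\to0^+}\,\limsup_{r\to\infty}\frac1{r^2}\log b_r(s,\epsilon).
\end{equation}

We study sequences of graphs $G_n$ which approximate a fixed shape. Let $\Omega$ be the interior of a Jordan curve of zero area, for example a piecewise smooth curve. A \emph{boundary face} of $G_n$ is a face with a side on the boundary of the disc. Its height varies by at most $2$ between 2-factors.

\begin{assns}\label{assns}
\leavevmode
\begin{itemize}
\item[(1)] The union of the faces of $G_n$, scaled by $1/n$, eventually contains each compact subset of $\Omega$ and eventually lies in each neighbourhood of $\overline\Omega$.
\item[(2)] There is a continuous function $\phi_\partial$ on $\mathbb R^2$ such that, for a suitable choice of additive constants, $|h_F(f)/n-\phi_\partial(f/n)|\to0$ uniformly over the boundary faces $f$ and the 2-factors $F$ of $G_n$.
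\end{itemize}
\end{assns}

Let $\A$ be the set of continuous functions $\phi$ on $\overline\Omega$ which equal $\phi_\partial$ on $\partial\Omega$ and are locally Lipschitz in $\Omega$, with $\nabla\phi\in[-1,1]^2$ almost everywhere. This set is convex, compact in the uniform norm, and closed under pointwise maxima and minima. For $\phi\in\A$ and a 2-factor $F$ of $G_n$, define
\[
\Ent(\phi)=\int_\Omega\sigma(\nabla\phi(x))\,dx,\qquad
d_n(F,\phi)=\max_{f:\,f/n\in\Omega}\left|\frac{h_F(f)}n-\phi(f/n)\right|,
\]
where the maximum is over faces. Let $\pham_n(\phi,\delta)$ be the number of Hamiltonian polygons $H$ of $G_n$ with $d_n(H,\phi)\leq\delta$.

\section{The variational principle}\label{sec:vp}

This section is devoted to two theorems, the first of which answers Sheffield's question.

\begin{thm}\label{thm:main}
Let $G_n$ be solid grid graphs which satisfy Assumptions~\ref{assns} and each have a Hamiltonian polygon. Then
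\[
\lim_{n\to\infty}\frac1{n^2}\log\pham(G_n)=\max_{\phi\in\A}\int_\Omega\sigma(\nabla\phi(x))\,dx.
\]
\end{thm}

\begin{thm}\label{thm:local}
Under the same hypotheses, every $\phi\in\A$ satisfies
\begin{equation}\label{eqn:local}
\lim_{\delta\to0^+}\liminf_{n\to\infty}\frac1{n^2}\log\pham_n(\phi,\delta)
=\lim_{\delta\to0^+}\limsup_{n\to\infty}\frac1{n^2}\log\pham_n(\phi,\delta)=\Ent(\phi).
\end{equation}
Moreover, for each $\delta>0$ there is $\gamma>0$ such that, for large $n$, all but a fraction $e^{-\gamma n^2}$ of the Hamiltonian polygons of $G_n$ lie within distance $\delta$ of a maximiser of $\Ent$.
\end{thm}

We first collect some facts about height functions. A vertex is of \emph{type I} if the squares to its south-west and north-east have equal heights. Equivalently, exactly one of its left and upper edges is occupied. It is of \emph{type II} if the other two squares have equal heights, that is, if exactly one of its right and upper edges is occupied. A vertex has both types exactly when it is \emph{straight}, meaning that its two occupied edges are collinear.

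\begin{lem}\label{lem:types}
The vertices in the top row of a cycle are neither all of type I nor all of type II. The same holds for its bottom row and for its two extreme columns. Every full block extends to a cycle-free height function on the whole plane.
\end{lem}

\begin{proof}
The leftmost vertex of the top row uses its right and lower edges, so it is not of type I. The rightmost uses its left and lower edges, so it is not of type II. The other three cases are similar.

Given a full $r$-block $\xi$, extend its last column to a sequence $w:\Z\to\Z$ with steps $\pm1$, and put $\xi(i,j)=w(j+i-r+1)$ for $i\geq r$ and $0\leq j<r$. Extend to the left in the same way. All the new vertices are of type II, so the resulting infinite strip is cycle-free by the statement about columns. Now put $\xi(i,j)=\xi(i+j-r+1,r-1)$ for $j\geq r$ and $\xi(i,j)=\xi(i+j,0)$ for $j<0$, and use the statement about rows.
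\end{proof}

\begin{lem}\label{lem:basic}
The function $\sigma$ is upper semicontinuous, takes values in $[0,\log2]$, and vanishes on the boundary of $[-1,1]^2$.
\end{lem}

\begin{proof}
If $|s-s'|_1\leq\epsilon$ then $b_r(s',\epsilon)\leq b_r(s,2\epsilon)$, which gives semicontinuity. Clearly $b_r\leq2^{r^2}$. If $w$ and $z$ are sequences with steps $\pm1$ and $w(0)=z(0)=0$, then
\begin{equation}\label{eqn:wz}
g(i,j)=w(i+z(j))
\end{equation}
is a height function in which the vertices of each row share a type. It is cycle-free by Lemma~\ref{lem:types}, as is $g(j,i)$. For every $s$, one of these functions can be chosen within a bounded distance of $s\cdot f$, so $\sigma\geq0$. Finally, if $s_1=1$ then each row of a block counted by $b_r(s,\epsilon)$ has at most $\epsilon r$ descents. Hence $b_r(s,\epsilon)\leq2^r\bigl(\sum_{k\leq\epsilon r}\binom rk\bigr)^r$ and $\sigma(s)=0$. The other three sides are treated likewise.
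\end{proof}

The next two lemmas fill gaps without creating many cycles. A cycle \emph{meets} a set of squares if it passes through a corner of one of them.

\begin{lem}\label{lem:few}
Let $h$ be a height function on a rectangle with sides at most $m$. There is a height function $h'$ on the rectangle, equal to $h$ on the rim, such that any 2-factor with heights $h'$ on the rectangle has at most $40m$ cycles meeting it.
\end{lem}

\begin{proof}
Let the rectangle consist of the squares with $i_0\leq i\leq i_1$ and $j_0\leq j\leq j_1$. Define
\begin{align*}
h_1(i,j)&=h(i,j_1)+j_1-j,& h_2(i,j)&=h(i,j_0)+j-j_0,\\
h_3(i,j)&=h(i_1,j)+i_1-i,& h_4(i,j)&=h(i_0,j)+i-i_0,
\end{align*}
and let $h'$ be their minimum. Each $h_k$ is a height function with $h_k\geq h$, so $h'=h$ on the rim. For $h_1$ and $h_2$ the vertices of each column share a type, and for $h_3$ and $h_4$ those of each row do. So each $h_k$ is cycle-free.

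Label each square with the least $k$ for which $h'=h_k$. A cycle inside the rectangle must pass through a vertex whose four squares do not all have the same label, since otherwise it would be a cycle of one $h_k$. Adjacent squares with labels $k<l$ are separated by the set $\{h_k\leq h_l\}$. If $k\leq2<l$ then $h_k-h_l$ is monotone along every row and every column, so this set separates at most $2m$ adjacent pairs. In the two remaining cases, one square of a separated pair has $h_k=h_l$. There are at most $m$ such squares, because $h_k-h_l$ is strictly monotone in one direction, and so there are at most $4m$ pairs. This makes at most $16m$ pairs in all, and hence at most $32m$ vertices. Any other cycle meeting the rectangle uses one of the at most $4m$ vertices on its perimeter.
\end{proof}

\begin{lem}\label{lem:patch}
Let $B^+$ be an $m\times m$ array of faces, and let $B$ be obtained by removing $u\geq1$ layers from each side. Let $F$ be a 2-factor and $h$ a height function on $B$. Suppose that $h_F$ on $B^+$ and $h$ on $B$ are both within $\lambda$ of one affine function, whose slope $s$ has $|s|_\infty\leq1-\eta$. If $\eta u\geq2\lambda$, then there is a 2-factor with heights $h$ on $B$ and $h_F$ on the rim of $B^+$ and outside $B^+$, in which at most $160m$ cycles meet $B^+\setminus B$.
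\end{lem}

\begin{proof}
For $f\in B$ and $f'$ in the rim of $B^+$ we have
\[
|h(f)-h_F(f')|\leq2\lambda+(1-\eta)|f-f'|_1\leq|f-f'|_1.
\]
So the prescribed values $h_0$ on $B$ and on the rim are 1-Lipschitz, and $f\mapsto\min_{f'}\{h_0(f')+|f-f'|_1\}$ is a height function on $B^+$ extending them. Divide $B^+\setminus B$ into four rectangles and apply Lemma~\ref{lem:few} to each.
\end{proof}

\begin{lem}\label{lem:approx}
Under Assumptions~\ref{assns} the following hold.
\begin{itemize}
\item[(a)] For any 2-factors $F_n$ of $G_n$, there is $\phi\in\A$ with $d_n(F_n,\phi)\to0$ along a subsequence.
\item[(b)] For any $\phi\in\A$, there are 2-factors $F_n$ of $G_n$ with $d_n(F_n,\phi)\to0$ and $c(F_n)=o(n^2)$.
\end{itemize}
\end{lem}

\begin{proof}
Every point of $\partial\Omega$ is a limit of points outside $\overline\Omega$. So a face $f$ with $f/n$ near $\partial\Omega$ is joined to a boundary face by a path of faces which is short compared with $n$. Hence for each $\delta>0$ there is a compact $K\subset\Omega$ such that, for large $n$ and every 2-factor $F$,
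\begin{equation}\label{eqn:nearboundary}
|h_F(f)/n-\phi_\partial(f/n)|\leq\delta\qquad\text{whenever }f/n\notin K.
\end{equation}
Part (a) follows from this and the Arzel\`a--Ascoli theorem.

For (b), enlarge $K$ so that $|\phi-\phi_\partial|\leq\delta$ on $\Omega\setminus K$, and let $K'\subset\Omega$ be a compact neighbourhood of $K$. For $f/n\in K'$, let $\phi_n(f)$ be the largest integer of the correct parity not exceeding $n\phi(f/n)$. This is a height function for large $n$. Take any 2-factor $F$ and an even integer $m=3\delta n+O(1)$. The median of $\phi_n-m$, $h_F$ and $\phi_n+m$ is a height function, and by~\eqref{eqn:nearboundary} it equals $h_F$ when $f/n\in K'\setminus K$. Extended by $h_F$, it defines a 2-factor within distance $4\delta$ of $\phi$. Letting $\delta$ tend to zero slowly gives $d_n(F_n,\phi)\to0$.

Now divide the plane into arrays of $\lfloor\sqrt n\rfloor\times\lfloor\sqrt n\rfloor$ squares, and apply Lemma~\ref{lem:few} to each array consisting of faces. Heights change by $O(\sqrt n)$. Afterwards $O(n^{3/2})$ cycles meet these arrays. Only $o(n^2)$ vertices of $G_n$ lie outside them, because $\partial\Omega$ has zero area.
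\end{proof}

\subsection{The upper bound}

\begin{lem}\label{lem:upper}
For every $\phi\in\A$,
\[
\lim_{\delta\to0^+}\limsup_{n\to\infty}\frac1{n^2}\log\pham_n(\phi,\delta)\leq\Ent(\phi).
\]
\end{lem}

\begin{proof}
Fix $\epsilon>0$. Almost every $x\in\Omega$ is a point of differentiability of $\phi$ and a Lebesgue point of $\sigma(\nabla\phi)$. For such $x$, choose $\epsilon_x>0$ with
\[
\limsup_{r\to\infty}r^{-2}\log b_r(\nabla\phi(x),5\epsilon_x)\leq\sigma(\nabla\phi(x))+\epsilon.
\]
On every sufficiently small closed square centred at $x$, of side $\ell$ say, $\phi$ is within $\epsilon_x\ell$ of its tangent plane at $x$, and the mean of $\sigma(\nabla\phi)$ is within $\epsilon$ of $\sigma(\nabla\phi(x))$. By Vitali's covering theorem, finitely many disjoint squares of this kind, with centres $x_j$ and sides $\ell_j$, cover all of $\Omega$ except an area $\epsilon$.

Let $\delta\leq\min_j\epsilon_{x_j}\ell_j$ and $d_n(H,\phi)\leq\delta$. Inside the $j$th square, scaled by $n$, choose an $r_j\times r_j$ array of faces with an even lower left square and $r_j=\ell_jn+O(1)$. The restriction of $h_H$ to this array is cycle-free, since the only cycle of $H$ also visits vertices outside it. Up to a translation and a constant, it is a block counted by $b_{r_j}(\nabla\phi(x_j),5\epsilon_{x_j})$. These blocks determine all but $(2\epsilon+o(1))n^2$ of the edges of $G_n$. Hence
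\[
\limsup_{n\to\infty}\frac1{n^2}\log\pham_n(\phi,\delta)\leq2\epsilon\log2+\sum_j\ell_j^2\bigl(\sigma(\nabla\phi(x_j))+\epsilon\bigr)\leq\Ent(\phi)+2\epsilon(\log2+|\Omega|).\qedhere
\]
\end{proof}

\subsection{Merging cycles}\label{ssec:merge}

We next show how to turn a 2-factor with few cycles into a Hamiltonian polygon while leaving most of certain patterns in place.

A face is a \emph{merging face} of $F$ if two opposite sides are occupied and belong to different cycles. Its other two sides are then unoccupied. To \emph{flip} it is to exchange its occupied and unoccupied sides. This reduces $c(F)$ by one and changes the height of that face only. When there is no merging face we use the strips shown in Figure~\ref{fig:strip}. Lemma~\ref{lem:strip} is a form of the alternating strip argument of~\cite{UL} (see also~\cite{Sheffield}). We prove it in full because we need the precise local structure.

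\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\begin{scope}
\fill[gray!20] (0,-1) rectangle (1,3);
\draw[gray,thin] (-1,-1.6) grid (2,3);
\draw[ultra thick] (0,-1.6)--(0,-1)--(1,-1)--(1,-1.6);
\draw[ultra thick] (-1,0)--(0,0)--(0,1)--(1,1)--(1,0)--(2,0);
\draw[ultra thick] (-1,2)--(0,2)--(0,3);
\draw[ultra thick] (2,2)--(1,2)--(1,3);
\foreach \i in {0,...,3} \node at (0.5,\i-0.5) {$f_{\i}$};
\end{scope}
\draw[->,thick] (3,1)--(4,1);
\begin{scope}[xshift=6cm]
\fill[gray!20] (0,-1) rectangle (1,3);
\draw[gray,thin] (-1,-1.6) grid (2,3);
\draw[ultra thick] (0,-1.6)--(0,0)--(-1,0);
\draw[ultra thick] (1,-1.6)--(1,0)--(2,0);
\draw[ultra thick] (-1,2)--(0,2)--(0,1)--(1,1)--(1,2)--(2,2);
\draw[ultra thick] (0,3)--(1,3);
\end{scope}
\end{tikzpicture}
\caption{A strip with $k=3$, before and after switching. The upper corners of $f_i$ are $u_i$ (left) and $v_i$ (right). The second edges at $u_3$ and $v_3$ are not drawn.}
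\label{fig:strip}
\end{figure}

Up to a rotation, a \emph{strip} of $F$ is a column of faces $f_0,\dots,f_k$, with $k\geq1$, listed upwards and with the following properties. Let $u_i,v_i$ be the upper left and upper right corners of $f_i$, and let $u_{-1},v_{-1}$ be the lower corners of $f_0$.
\begin{itemize}
\item For even $i$ with $0\leq i<k$, the vertex $u_i$ uses its left and upper edges, and $v_i$ its right and upper edges.
\item For odd $i$ with $-1\leq i<k$, the vertex $u_i$ uses its right and lower edges, and $v_i$ its left and lower edges.
\item The edge $u_kv_k$ is occupied if and only if $k$ is even.
\item No cycle contains both a lower and an upper corner of $f_0$.
\end{itemize}
The edges on the perimeter of $f_0\cup\dots\cup f_k$ are alternately occupied and unoccupied. Exchanging the two kinds gives a new 2-factor $F'$, and we call this \emph{switching} the strip. The strip is \emph{neutral} if $k$ is odd, $c(F')=c(F)$, and in $F'$ the vertices $u_{k-1},v_{k-1}$ lie on one cycle while $u_k,v_k$ lie on another.

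\begin{lem}\label{lem:strip}
Let $F$ and $X$ be 2-factors of $G$, and let $C$ be a cycle of $F$. Suppose that some edge of $X$ has exactly one end on $C$, and that no merging face of $F$ has a corner on $C$. Then $F$ has a strip, with a corner of $f_0$ on $C$, such that switching it decreases $|h_F-h_X|$ on each of its faces and changes no other height. Moreover, either $c(F')<c(F)$, or $f_k$ is a merging face of $F$, or the strip is neutral.
\end{lem}

\begin{proof}
Call an edge a \emph{cut edge} if exactly one of its ends is on $C$. Cut edges are unoccupied in $F$. One of them is occupied in $X$, so $D=h_F-h_X$ is non-zero on some square which has a cut edge as a side. Exchanging the two colours negates all heights, so we may assume that $D>0$ there. Among the squares with $D>0$ and a cut edge as a side, all of which are faces, let $f_0$ maximise $h_F$.

By (H2) and maximality, every step out of $f_0$ across a cut edge has increment $-1$. By (H1) these cut edges are parallel. Their number is even, so after a rotation they are the left and right sides of $f_0$. This gives the last property of a strip. Since $f_0$ is not a merging face, we may assume that its upper side is unoccupied. Then $u_0$ must use its left and upper edges, and $v_0$ its right and upper edges. If the left edge of $u_{-1}$ were occupied, the square to the left of $f_0$ would be a merging face. So $u_{-1}$ uses its right and lower edges, and similarly $v_{-1}$ uses its left and lower edges.

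Now move upwards. Let $k\geq1$ be the first index for which $k$ is odd and $u_kv_k\notin F$, or $k$ is even and $u_kv_k\in F$. By (H1), each step from $f_i$ to $f_{i+1}$ with $i<k$ has increment $+1$. By (H2) these squares are faces with $D>0$, and so $k$ is finite. Since every vertex has degree two, the edges at $u_i$ and $v_i$ for $i<k$ are forced in turn to be those of a strip. Switching changes the increment across the left side of $f_0$ from $-1$ to $+1$. It therefore lowers $h_F$ by $2$ on the strip, where $D\geq2$.

It remains to count cycles. For each odd $i$ with $1\leq i<k$, replace the path $u_{i-1}u_iv_iv_{i-1}$ of $F$ by the edge $u_{i-1}v_{i-1}$, and replace the path $u_{i+1}u_iv_iv_{i+1}$ of $F'$ by the edge $u_{i+1}v_{i+1}$. This gives unions of cycles $\widetilde F$ and $\widetilde F'$ on the same vertex set, with the same connections as $F$ and $F'$. If $k$ is even, then $\widetilde F'$ is obtained from $\widetilde F$ by exchanging the sides of $f_0$. This merges two cycles, so $c(F')<c(F)$.

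If $k$ is odd, then $\widetilde F'$ is obtained by exchanging first the sides of $f_k$ and then those of $f_0$. Suppose $f_k$ is not a merging face, so that its vertical sides lie on one cycle $C_1$. The first exchange turns $C_1$ into one or two cycles. The second merges the distinct cycles through $u_{-1}$ and $u_0$. So $c(F')<c(F)$ unless $C_1$ was split, in which case $c(F')=c(F)$. The two parts of $C_1$ then contain $u_{k-1}v_{k-1}$ and $u_kv_k$ respectively. The second exchange does not reunite them, since $u_{-1}$ and $u_0$ were not both on $C_1$. Hence the strip is neutral.
\end{proof}

A long sequence of neutral strips could change a large area without merging anything. The following patterns prevent this. Let $M\geq8$, and let $V$ be an $M\times M$ square of vertices such that every square with a corner in $V$ is a face. We call $V$ a \emph{cell} of $F$ if, after a lattice symmetry taking $V$ to $\{1,\dots,M\}^2$,
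\begin{itemize}
\item every vertex of $V$ is of type I, and
\item the four corners of $V$, and all $(p,q)\in V$ with $|p-q|\leq2$, are straight.
\end{itemize}
These two conditions are preserved by reflection in either diagonal of $V$. So a translation, and possibly a reflection in a vertical line, always suffices to reach this form. A face is \emph{in} a set of vertices if all four of its corners are.

\begin{lem}\label{lem:cell}
Let $V$ be a cell of $F$.
\begin{itemize}
\item[(a)] Suppose a 2-factor $F'$ contains every edge of $F$ with both ends in $V$, and has no merging face in $V$. Then $V$ lies on one cycle of $F'$.
\item[(b)] Suppose $V'$ is a cell of $F$ obtained by translating $V$ through $M$ along an axis, and $F$ has no merging face in $V\cup V'$. Then $V\cup V'$ lies on one cycle of $F$.
\end{itemize}
\end{lem}

\begin{proof}
From a vertex $(p,q)$ with $p>q$, the occupied left or upper edges of $F$ lead within $V$ to the diagonal $p=q$. From a vertex with $p<q$, the right or lower edges do so. Adjacent straight vertices are parallel, so the face with corners $(p,p)$ and $(p+1,p+1)$ has two opposite sides occupied, one through each of these corners. As it is not a merging face, consecutive diagonal vertices lie on the same cycle. This proves (a).

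For (b), take a corner of $V$ and the adjacent corner of $V'$. If the edge between them is occupied we are done by (a). Otherwise both vertices are straight and perpendicular to that edge. Then a face in $V\cup V'$ has opposite sides occupied, one in each cell, and it is not a merging face.
\end{proof}

\begin{lem}\label{lem:touch}
Let $V$ be a cell of $F$ with no merging face in it, and consider any strip of $F$. Then $u_i,v_i\notin V$ for all $i<k$. If the strip is neutral and $u_k$ or $v_k$ lies in $V$, then the switched 2-factor $F'$ has a merging face which is in $V$ or is adjacent to $f_k$ on the left or right.
\end{lem}

\begin{proof}
Take the strip to point upwards. By reflecting in a vertical line we may also take $V=\{1,\dots,M\}^2$ with all its vertices of type I. For $i<k$ the vertex $u_i$ is not of type I, so it is not in $V$. Suppose that $v_i\in V$ for some $i<k$. Then $v_i$ is in the left column of $V$. None of $v_{-1},\dots,v_{k-1}$ is straight, so none is a corner of $V$, and therefore all of them lie in that column. But $v_{-1}$ and $v_0$ are on different cycles, contradicting Lemma~\ref{lem:cell}(a).

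Now let the strip be neutral, with $u_k$ or $v_k$ in $V$. That vertex is in the bottom row of $V$. Let $C'$ be the cycle of $F'$ through $u_k,v_k$, and $C''\neq C'$ the cycle through $u_{k-1},v_{k-1}$. The left edge of $u_{k-1}$ and the right edge of $v_{k-1}$ belong to $C''$. Let $u$ be the left neighbour of $u_k$ and $v$ the right neighbour of $v_k$. If $uu_k$ or $v_kv$ is occupied, a face beside $f_k$ is a merging face of $F'$. So assume that both are unoccupied. The switch does not affect the edges at $u$ and $v$.

If $u\in V$, then its lower edge is occupied, because it is of type I and does not use its right edge. So $u$ lies on $C''$. If $u\notin V$, then $u_k$ or $v_k$ equals $(1,1)$, and $v$ is $(3,1)$ or $(2,1)$. Thus $v$ is straight and does not use its left edge. Its lower edge is occupied, and $v$ lies on $C''$.

In either case $V$ meets both $C'$ and $C''$. Every edge removed by the switch has an end $u_i$ or $v_i$ with $i<k$, so $F'$ contains all edges of $F$ with both ends in $V$. By Lemma~\ref{lem:cell}(a), $F'$ has a merging face in $V$.
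\end{proof}

A change of 2-factor \emph{disturbs} a cell if it alters the height of a square with a corner in that cell. An undisturbed cell remains a cell. The next lemma has a global form and a local form.

\begin{lem}\label{lem:merge}
Let $F$ and $X$ be 2-factors of $G$ with $c(F)\geq2$, let $\mathcal S$ be a family of disjoint cells of $F$, and let $W$ be a set of vertices. Suppose one of the following holds.
\begin{itemize}
\item[(A)] $W$ consists of all the vertices of $G$, and $X$ is a Hamiltonian polygon.
\item[(B)] $W$ is a square tiled by $M\times M$ squares of vertices, and the tiles along its border belong to $\mathcal S$. No cycle of $X$ is contained in $W$, and some Hamiltonian polygon agrees with $F$ on all edges not contained in $W$.
\end{itemize}
Then there is a 2-factor with fewer cycles than $F$, obtained by changing $h_F$ only on faces in $W$. At most six cells of $\mathcal S$ are disturbed, and at most one face with $h_F=h_X$ is changed.
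\end{lem}

\begin{proof}
Call a face \emph{free} if it is in $W$, has no corner in a cell of $\mathcal S$, and has $h_F\neq h_X$. Consider the 2-factors with at most $c(F)$ cycles whose heights differ from $h_F$ only on free faces. Let $F_1$ be one of them which minimises $\sum_f|h_{F_1}(f)-h_X(f)|$. If $c(F_1)<c(F)$ we are done. If $F_1$ has a merging face in $W$ we flip it, which disturbs at most four cells. So assume that $c(F_1)=c(F)$ and that there is no such face.

We claim that $F_1$ has a cycle $C$ to which Lemma~\ref{lem:strip} applies. In case (A) any cycle will do. In case (B), Lemma~\ref{lem:cell} shows that the border tiles all lie on one cycle. Let $C$ be another cycle. It cannot lie outside $W$, for then it would be a proper subcycle of a Hamiltonian polygon. So it is surrounded by the border tiles, and every face with a corner on $C$ is in $W$. As $X$ has no cycle in $W$, some edge of $X$ has exactly one end on $C$.

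Take the strip given by Lemma~\ref{lem:strip}, and let $F_1'$ be the result of switching it. In case (B), the vertices $u_i,v_i$ with $i<k$ avoid the border tiles by Lemma~\ref{lem:touch}, and so are surrounded by them. Thus the strip and the faces beside $f_k$ are in $W$, and every cell of $\mathcal S$ touched by the strip is contained in $W$. In both cases, then, $f_k$ is not a merging face, and either $c(F_1')<c(F)$ or the strip is neutral.

By Lemma~\ref{lem:touch} the switch disturbs at most two cells, namely those containing $u_k$ or $v_k$. It changes no face with $h_F=h_X$. If $c(F_1')<c(F)$ we are done. Otherwise the strip is neutral, and it must touch a cell, or else $F_1'$ would contradict the choice of $F_1$. Lemma~\ref{lem:touch} now gives a merging face of $F_1'$ in $W$. Flipping it disturbs at most four more cells.
\end{proof}

Repeated use of case (A) gives the following.

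\begin{cor}\label{cor:merge}
For any 2-factor $F$ of $G$ and any family of disjoint cells of $F$, there is a Hamiltonian polygon of $G$ in which at most $6c(F)$ of these cells are disturbed.
\end{cor}

\subsection{Inserting full blocks}

Cells can tile the plane at any rational slope in $(-1,1)^2$. Let $M\geq8$ be even. In~\eqref{eqn:wz}, choose $w$ so that its steps have period $M$ and $w(t-1)=w(t+1)$ whenever $t$ is within $2$ of a multiple of $M$. This constrains only six steps in each period. Choose $z$ so that its steps are periodic and are constant on each interval $[lM,(l+1)M]$. We call $g(i,j)=w(i+z(j))$, and also its transpose $g(j,i)$, a \emph{buffer}.

A buffer is cycle-free and lies within a bounded distance of a linear function, whose gradient we call its \emph{slope}. If $w$ and $z$ have mean steps $\alpha$ and $\alpha'$, the slope is $(\alpha,\alpha\alpha')$ or its transpose. So every rational point of $(-1,1)^2$ is the slope of a buffer.

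Each translate of $\{1,\dots,M\}^2$ by a vector in $M\Z^2$ is a cell of the buffer. Indeed, let $(p,q)$ be the position of a vertex within such a square. Where $z$ has steps $-1$, the vertex is of type I, and it is straight if $p-q$ is within $2$ of a multiple of $M$. Where $z$ has steps $+1$, it is of type II, and it is straight if $p+q-1$ is within $2$ of a multiple of $M$. In both cases this includes the four corners. Transposition preserves types, so the same holds for $g(j,i)$.

Let $P$ be a multiple of $M$ such that translations in $P\Z^2$ change $g$ only by a constant. For $R$ a multiple of $P$, an \emph{$R$-box} is a translate of the vertex set $\{1,\dots,R\}^2$ by a vector in $P\Z^2$. A polygon $H$ \emph{displays} $g$ on a box $Q$ if the squares with a corner in $Q$ are faces and $h_H-g$ is constant on them. A \emph{refilling} of $H$ in $Q$ is a Hamiltonian polygon which agrees with $H$ on all edges not contained in $Q$.

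\begin{lem}\label{lem:refill}
Let $g$ be a buffer with slope $s'$ and let $s\in[-1,1]^2$. Suppose that $|s'|_\infty\leq1-\eta$ and $|s-s'|_1\leq\epsilon$, where $0<\epsilon\leq\eta/20$, and put $\rho=(1+12\epsilon/\eta)^2$. Then for each $\theta<\sigma(s)/\rho$ there is an $R$ with the following property. Any Hamiltonian polygon of any $G$ which displays $g$ on an $R$-box has at least $e^{\theta R^2}$ refillings in that box.
\end{lem}

\begin{proof}
Let $t(R)$ be the infimum, over all such graphs, polygons and $R$-boxes, of the logarithm of the number of refillings. Let $\tau=\sup_Rt(R)/R^2$. We must show that $\rho\tau\geq\sigma(s)$, and may assume that $\tau$ is finite. A refilling changes heights only on faces in its box, so disjoint boxes can be refilled one after another and the numbers of choices multiply.

The plan is to insert one full block into a much larger box, and then refill the rest of that box in small pieces. Let $L$ be a large constant depending only on $g$ and $\eta$. Fix a multiple $R'$ of $P$, let $r$ be large, and put $R=R'\lceil Lr/R'\rceil$. Let $H$ display $g$ on an $R$-box $Q$, and add a constant so that $h_H=g$ there. Let $B$ be an $r\times r$ array of faces at the centre of $Q$, up to a bounded shift, with an even lower left square. Let $B^+$ be obtained by adding $\lceil6\epsilon r/\eta\rceil$ layers on each side. It has side at most $2r$ and contains $\rho r^2+O(r)$ faces.

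Take a block $\xi$ counted by $b_r(s,\epsilon)$. Translate it to $B$ and add an even constant so that it agrees with $g$ at the lower left square. Then $\xi$ and $g$ are within $3\epsilon r$ of one affine function of slope $s'$. Lemma~\ref{lem:patch} gives a 2-factor $F$ with heights $\xi$ on $B$ and $h_H$ outside $B^+$. Every cycle of $F$ meets $B^+\setminus B$, since $\xi$ is cycle-free and $H$ is Hamiltonian. Thus $c(F)\leq320r$.

Let $\mathcal S$ consist of the cells of the buffer in $Q$ which contain no corner of a face of $B^+$. Let $W_0$ be a smallest square tiled by the $M\times M$ grid whose border tiles belong to $\mathcal S$ and surround $B^+$. Let $W_j$ be obtained by adding $j$ further layers of tiles. The side of $W_{320r}$ is $O(Mr)$.

By Lemma~\ref{lem:types}, $\xi$ extends to a cycle-free height function $\hat\xi$ on the plane. On the squares with a corner in $W_{320r}$ it is within $O(Mr)$ of $g$. If $L$ is large enough, Lemma~\ref{lem:patch}, with $O(Mr/\eta)$ layers inside $Q$, gives a 2-factor $X$ with heights $\hat\xi$ on these squares. Then $X$ has no cycle in $W_{320r}$, and $h_X=h_F$ on $B$.

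Apply case (B) of Lemma~\ref{lem:merge} with $W=W_0,W_1,W_2,\dots$ in turn, discarding disturbed cells from $\mathcal S$, until one cycle remains. The hypotheses hold at each stage, because the earlier changes were confined to the previous square. We obtain a refilling $H_\xi$ of $H$ in $Q$. At most $1920r$ cells of $\mathcal S$ are disturbed, and the height function of $H_\xi$ differs from $\xi$ on at most $320r$ faces of $B$.

Divide $Q$ into $R'$-boxes. At least $(R^2-\rho r^2)/R'^2-O(r)$ of them consist of undisturbed cells of $\mathcal S$, and each of these can be refilled in at least $e^{t(R')}$ ways. Refilling them does not change the heights on $B$. So any one resulting polygon arises from at most $e^{O(r\log r)}$ blocks $\xi$, since $\xi$ is recovered from a list of at most $320r$ faces and heights. As $G$, $H$ and $Q$ were arbitrary,
\[
\tau R^2\geq t(R)\geq\log b_r(s,\epsilon)+\frac{t(R')}{R'^2}(R^2-\rho r^2)-O(r\log r).
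\]
Divide by $r^2$ and take the upper limit as $r\to\infty$. Then take the supremum over $R'$, on which $L$ does not depend. This gives $\tau L^2\geq\sigma(s)+\tau(L^2-\rho)$, that is, $\rho\tau\geq\sigma(s)$.
\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lem:lower}
For every $\phi\in\A$ and $\delta>0$,
\[
\liminf_{n\to\infty}\frac1{n^2}\log\pham_n(\phi,5\delta)\geq\Ent(\phi).
\]
\end{lem}

\begin{proof}
Fix $0<\eta<1/2$ and $0<\epsilon\leq\eta/40$. Let $E$ be the set of points of $\Omega$ at which $\phi$ is differentiable with $|\nabla\phi|_\infty\leq1-2\eta$.

We first perturb $\phi$ to make room for cells wherever the boundary values leave the surface free to move. Let $\phi_-,\phi_+\in\A$ be the pointwise minimum and maximum of all the functions in $\A$. The set $K=\{\phi_+-\phi_-\geq\delta\}$ is a compact subset of $\Omega$. For $x\in K$, the median of $\phi_-$, $\phi_+$ and the constant $(\phi_-(x)+\phi_+(x))/2$ belongs to $\A$ and is constant near $x$. Averaging finitely many of these functions gives $\chi\in\A$ such that $|\nabla\chi|_\infty$ is bounded away from $1$ on an open set $U$ with $K\subset U\subset\Omega$. If $K$ is empty, take $\chi=\phi$ and $U=\emptyset$. Put $\psi=(1-\alpha)\phi+\alpha\chi$, with $\alpha>0$ so small that $|\psi-\phi|\leq\delta$ and $|\nabla\psi-\nabla\phi|_1\leq\epsilon$ almost everywhere. There is $\eta'>0$ such that $|\nabla\psi|_\infty\leq1-2\eta'$ almost everywhere on $E\cup U$.

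Let $\epsilon'>0$ be small compared with all the preceding quantities. By Vitali's theorem there are finitely many disjoint closed squares $Q_j\subset\Omega$, with sides $\ell_j\leq\delta$ and centres $x_j\in E\cup U$, such that
\begin{itemize}
\item they cover all of $E\cup U$ except an area $\epsilon'$;
\item $\phi$ and $\psi$ are differentiable at $x_j$, and the gradient bounds above hold there;
\item on $Q_j$, the function $\psi$ is within $\epsilon'\ell_j$ of its tangent plane at $x_j$;
\item the mean of $1_E\,\sigma(\nabla\phi)$ over $Q_j$ is within $\epsilon'$ of its value at $x_j$.
\end{itemize}
Choose a buffer $g_j$ whose slope is within $\ell_1$-distance $\epsilon'$ of $\nabla\psi(x_j)$. These buffers are fixed as $n\to\infty$.

By Lemma~\ref{lem:approx}(b) there are 2-factors $F_n$ with $d_n(F_n,\psi)\to0$ and $o(n^2)$ cycles. Apply Lemma~\ref{lem:patch} in each $nQ_j$, with $\lambda=2\epsilon'\ell_jn$. This replaces the heights by $g_j$, plus an even constant, on a concentric square of side $(1-8\epsilon'/\eta')\ell_jn+O(1)$. Buffers are cycle-free, so the number of cycles increases by only $O(n)$. By Corollary~\ref{cor:merge} there is then a Hamiltonian polygon $H_n$ in which only $o(n^2)$ cells of the inserted buffers are disturbed.

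If $x_j\in E$, the slope of $g_j$ is within $2\epsilon$ of $\nabla\phi(x_j)$ and has supremum norm at most $1-\eta$. Lemma~\ref{lem:refill} therefore supplies a box size $R_j$ for
\[
\theta_j=(1+24\epsilon/\eta)^{-2}\sigma(\nabla\phi(x_j))-\epsilon.
\]
Divide the inserted buffer into $R_j$-boxes. The polygon $H_n$ displays $g_j$ on all but $o(n^2)$ of them. Refilling these boxes, for all $j$ with $x_j\in E$, produces at least
\begin{equation}\label{eqn:count}
\exp\Bigl(n^2(1-8\epsilon'/\eta')^2\sum_{j:\,x_j\in E}\theta_j\ell_j^2-o(n^2)\Bigr)
\end{equation}
Hamiltonian polygons. Their heights differ from those of $H_n$ by $O(1)$.

We check that these polygons are within distance $5\delta$ of $\phi$. By Lemma~\ref{lem:approx}(a), every scaled height function lies between $\phi_--o(1)$ and $\phi_++o(1)$. This deals with the points outside $K$. On undisturbed cells, the scaled height of $H_n$ is within $5\epsilon'\delta\leq\delta$ of $\psi$, and hence within $2\delta$ of $\phi$. Choose $\delta'\leq\delta$, independent of $\epsilon'$, so that $U$ contains the closed $\ell_1$-ball of radius $\delta'$ about each point of $K$. For small $\epsilon'$ and large $n$, every such ball contains a scaled undisturbed cell. The Lipschitz property then bounds the discrepancy on $K$ by $4\delta+o(1)$.

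Finally, the exponent in~\eqref{eqn:count}, divided by $n^2$, tends to $\int_E\sigma(\nabla\phi)$ as $n\to\infty$, then $\epsilon'\to0$, then $\epsilon\to0$. Since $\sigma$ vanishes on the boundary of $[-1,1]^2$, this integral tends to $\Ent(\phi)$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:local}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give~\eqref{eqn:local}. If $|\phi-\phi'|\leq\delta$ then $\pham_n(\phi',\delta)\leq\pham_n(\phi,2\delta)$, so~\eqref{eqn:local} implies that $\Ent$ is upper semicontinuous. It therefore attains a maximum $m$ on the compact set $\A$, which is non-empty by Lemma~\ref{lem:approx}(a). Lemma~\ref{lem:lower} gives $\liminf n^{-2}\log\pham(G_n)\geq m$.

Let $\A'\subseteq\A$ be closed, and let $m'$ exceed every value of $\Ent$ on $\A'$. Each $\phi\in\A'$ has a radius $\delta_\phi>0$ with $\pham_n(\phi,2\delta_\phi)\leq e^{m'n^2}$ for large $n$. Finitely many of the open balls of radii $\delta_\phi$ cover $\A'$. So for some $\delta_0>0$, the number of Hamiltonian polygons within $\delta_0$ of $\A'$ is $O(e^{m'n^2})$. By Lemma~\ref{lem:approx}(a), all Hamiltonian polygons lie within $o(1)$ of $\A$. Taking $\A'=\A$ completes the proof of Theorem~\ref{thm:main}. For the last claim of Theorem~\ref{thm:local}, let $\A'$ consist of the functions at distance at least $\delta/2$ from every maximiser; we may then take $m'<m$.
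\end{proof}

\section{The entropy function and collapsed polygons}\label{sec:sigma}

Although $\sigma$ was defined using blocks with a free boundary, the results of Section~\ref{sec:vp} tie it to closed polygons. Let $\Lambda_n$ be the $n\times n$ square of vertices, and write $\kappa=\sigma(0)$.

\begin{thm}\label{thm:sigma}
The function $\sigma$ is continuous and concave on $[-1,1]^2$, is positive in the interior, and attains its maximum at $0$. Moreover, with $n$ even,
\[
\lim_{n\to\infty}\frac1{n^2}\log\pham(\Lambda_n)=\lim_{r\to\infty}\frac1{r^2}\log b_r=\kappa.
\]
\end{thm}

\begin{proof}
Along a straight side of a graph the increments just outside alternate in sign. So the graphs $\Lambda_{2\lceil n/2\rceil}$ satisfy Assumptions~\ref{assns} with $\Omega=(0,1)^2$ and $\phi_\partial=0$. We use the upper semicontinuity of $\Ent$ in this case.

Let $s,s'\in(-1,1)^2$, $0<\lambda<1$ and $\bar s=\lambda s+(1-\lambda)s'$. Take $\phi\in\A$ with gradient $\bar s$ on a small disc $\Delta$. Let $\omega$ be a periodic sawtooth function of $(s-s')\cdot x$, with gradient $s-\bar s$ on a fraction $\lambda$ of the plane and $s'-\bar s$ on the rest. Let $\zeta$ be a smooth function with values in $[0,1]$, supported in $\Delta$ and equal to $1$ on a smaller disc $\Delta'$. The functions $\phi(x)+\zeta(x)\omega(kx)/k$ belong to $\A$ for large $k$ and converge to $\phi$. Since $\sigma\geq0$, semicontinuity gives
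\[
|\Delta'|\bigl(\lambda\sigma(s)+(1-\lambda)\sigma(s')\bigr)\leq|\Delta|\,\sigma(\bar s).
\]
Letting $\Delta'$ increase to $\Delta$ shows that $\sigma$ is concave, and hence continuous, in the open square. Lemma~\ref{lem:basic} gives continuity at the boundary.

Rotating blocks through a half-turn shows that $\sigma(-s)=\sigma(s)$, so $\sigma$ is maximal at $0$. The first limit now follows from Theorem~\ref{thm:main}. Tracing around a spanning tree of $\Lambda_{n/2}$ gives a Hamiltonian polygon of $\Lambda_n$, and the number of spanning trees is exponential in $n^2$. So $\kappa>0$, and $\sigma(s)\geq\kappa(1-|s|_\infty)$ by concavity.

For the second limit, note that the proof of Lemma~\ref{lem:upper} uses only that the restrictions to blocks are cycle-free. So it also bounds the number of full $r$-blocks whose scaled heights are near a given Lipschitz function on the unit square. Such functions vanishing at the origin form a compact set, and $\sigma\leq\kappa$, so $\limsup r^{-2}\log b_r\leq\kappa$. Conversely, for even $n\in\{r+1,r+2\}$, a Hamiltonian polygon of $\Lambda_n$ is determined by a full $r$-block and $O(r)$ further edges. Hence $\pham(\Lambda_n)\leq2^{O(r)}b_r$.
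\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sigma}, together with Jensen's inequality, give the following.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, the entropy per vertex of the Hamiltonian polygons of $G_n$ converges to a limit which is at most $\kappa$. If $\phi_\partial$ agrees on $\partial\Omega$ with an affine function of slope $s\in[-1,1]^2$, this limit is $\sigma(s)$, whatever the shape of $\Omega$.
\end{cor}

We end with an application to unconfined polymers in a poor solvent. A \emph{contact} of a self-avoiding polygon in $\Z^2$ is an unoccupied edge whose ends are both visited. For even $m$, let $Z_m(\beta)$ be the sum of $e^{\beta k}$ over polygons of length $m$, counted up to translation, where $k$ is the number of contacts. Define the free energy
\[
\mathcal F(\beta)=\limsup_{m\to\infty}\frac1m\log Z_m(\beta);
\]
see~\cite{JvR} for background on this model.

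\begin{thm}\label{thm:collapse}
The free energy of self-attracting polygons satisfies $\lim_{\beta\to\infty}(\mathcal F(\beta)-\beta)=\kappa$.
\end{thm}

\begin{proof}
A Hamiltonian polygon of $\Lambda_n$ has $n^2-2n$ contacts, so $\mathcal F(\beta)\geq\beta+\kappa$.

For the other direction we separate full from non-full blocks, following the treatment of strongly compressed polygons in a tube in~\cite{BES}. Counting the edges at visited vertices shows that $k=m-e/2$, where $e$ is the number of edges with exactly one end visited. Fix an even $r$, let $m>r^2$, and divide $\Z^2$ into $r\times r$ squares of vertices. Translate each polygon so that its lexicographically first vertex is the origin.

Suppose that $p$ of these squares are completely visited and $q$ are partly visited. Then $p\leq m/r^2$ and $q\leq e$. The visited squares form a connected set containing a given one. There are at most $16^{p+q}$ such sets, as one sees by walking around a spanning tree, and at most $2^{p+q}$ ways to say which squares are completely visited. The edges incident to a completely visited square are described by a full $(r+1)$-block. Those incident to any other square can be chosen in at most $2^{4r^2}$ ways. Therefore, for $\beta\geq0$,
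\[
Z_m(\beta)\leq e^{\beta m}\sum_{0\leq p\leq m/r^2}(32\,b_{r+1})^p\sum_{q\geq0}\bigl(32\cdot2^{4r^2}e^{-\beta/2}\bigr)^q.
\]
The last sum converges once $\beta$ is large, and then $\mathcal F(\beta)-\beta\leq r^{-2}\log(32\,b_{r+1})$. By Theorem~\ref{thm:sigma} the right side tends to $\kappa$ as $r\to\infty$.
\end{proof}

\section{Summary and Discussion}

The Hamiltonian polygons of a large solid grid graph obey a variational principle of the same form as that for domino tilings. Whether such a polygon exists can depend on fine details of the boundary. Once one exists, however, their number is determined to leading order by the limiting shape and boundary heights. Every limiting surface which can be approximated by 2-factors can then also be approximated by single polygons. The entropy function is the growth rate of full blocks of a given slope. Its maximum $\kappa$ is both the entropy of Hamiltonian polygons in a square and the zero-temperature entropy of self-attracting polygons.

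We have not proved that $\sigma$ is strictly concave. If it is, the maximiser in Theorem~\ref{thm:main} is unique, and Theorem~\ref{thm:local} becomes a law of large numbers for the height function. We also have no closed form for $\sigma$, even at zero slope. Finally, Lemma~\ref{lem:strip} relies on the existence of a height function, so the corresponding problem on the cubic lattice will need a different method of merging cycles.

\begin{thebibliography}{99}

\bibitem{BSY} M.~T. Batchelor, J.~Suzuki and C.~M. Yung, Exact results for Hamiltonian walks from the solution of the fully packed loop model on the honeycomb lattice, \emph{Phys. Rev. Lett.} \textbf{73} (1994), 2646.

\bibitem{BES} N.~R. Beaton, J.~W. Eng and C.~E. Soteros, Polygons in restricted geometries subjected to infinite forces, \emph{J. Phys. A} \textbf{49} (2016), 424002.

\bibitem{BGJ} M.~Bousquet-M\'elou, A.~J. Guttmann and I.~Jensen, Self-avoiding walks crossing a square, \emph{J. Phys. A} \textbf{38} (2005), 9159--9181.

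\bibitem{CN} J.~Cantarella and S.~Nelson, Mansfield's backbiting method is ergodic on lattice boxes, arXiv:2612.39888.

\bibitem{CSW} N.~Chandgotia, S.~Sheffield and C.~Wolfram, Large deviations for the 3D dimer model, arXiv:2304.08468.

\bibitem{CKP} H.~Cohn, R.~Kenyon and J.~Propp, A variational principle for domino tilings, \emph{J. Amer. Math. Soc.} \textbf{14} (2001), 297--346.

\bibitem{JK} J.~L. Jacobsen and J.~Kondev, Field theory of compact polymers on the square lattice, \emph{Nucl. Phys. B} \textbf{532} (1998), 635--688.

\bibitem{JvR} E.~J. Janse van Rensburg, \emph{The Statistical Mechanics of Interacting Walks, Polygons, Animals and Vesicles}, 2nd ed., Oxford University Press, 2015.

\bibitem{Kasteleyn} P.~W. Kasteleyn, A soluble self-avoiding walk problem, \emph{Physica} \textbf{29} (1963), 1329--1337.

\bibitem{Kazazi} A.~Kazazi, Reconfiguration of Hamiltonian cycles in rectangular grid graphs, arXiv:2601.06731.

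\bibitem{LT} P.~Lammers and M.~Tassy, Macroscopic behavior of Lipschitz random surfaces, \emph{Probab. Math. Phys.} \textbf{5} (2024), 177--267.

\bibitem{Sheffield} S.~Sheffield, Computing and sampling restricted vertex degree subgraphs and Hamiltonian cycles, arXiv:math/0008231 (2000).

\bibitem{SheffieldRS} S.~Sheffield, Random surfaces, \emph{Ast\'erisque} \textbf{304} (2005).

\bibitem{UL} C.~Umans and W.~Lenhart, Hamiltonian cycles in solid grid graphs, in \emph{Proc. 38th IEEE Symposium on Foundations of Computer Science} (1997), 496--505.

\end{thebibliography}

\end{document}
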